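\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\asto}{\overset{\rm a.s.}{\longrightarrow}}

\title[Maronna's M-estimator for signals in elliptical noise]{A short proof of the random matrix equivalent of Maronna's M-estimator for signals in elliptical noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Maronna's scatter estimator $\hat C_N$, computed from $n$ observations in $\mathbb C^N$, each the sum of a Gaussian signal of high rank and an elliptical noise. Alouini and Kammoun showed that, when $N$ and $n$ grow proportionally, $\hat C_N$ is equivalent in spectral norm to an explicit weighted sample covariance matrix $\hat S_N$. We give a short and self-contained proof of this theorem, which traps $\hat C_N$ between two multiples of $\hat S_N$ in the positive semidefinite order. The proof needs no condition on the tail of the noise, and it gives the almost sure rate $\sqrt{\log n/n}$.
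\end{abstract}

\maketitle

\section{Introduction}
Many methods of statistical inference and array processing start from an estimate of a covariance matrix. For heavy-tailed data, the sample covariance matrix is often replaced by the M-estimator of Maronna \cite{maronna}, which gives less weight to large observations. This estimator is defined by an implicit equation in which every weight depends on the whole sample. Random matrix theory therefore does not apply to it directly when the dimension $N$ is comparable to the sample size $n$. Couillet, Pascal and Silverstein \cite{cps14,cps15} overcame this obstacle for pure noise, by showing that the estimator is close in spectral norm to a matrix of classical type. Alouini and Kammoun \cite{ak} extended their result to a Gaussian signal of high rank observed in elliptical noise. Related results cover samples with outliers \cite{mcm} and Tyler's estimator \cite{zcs}. Non-asymptotic bounds are known for a regularized estimator, where the regularization supplies a contraction \cite{lc}, and for light-tailed i.i.d.\ samples, where all the weights have the same limit \cite{rkn}. These works do not contain the theorem of \cite{ak}, and we know of no proof of it other than the original one.

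That proof is long. Following \cite{cps15}, it compares the $n$ random weights with their equivalents and examines the index where the ratio is extreme. The comparison degenerates when the observation with that index is very large. This leads to a tail condition on the noise, separate arguments for bounded and unbounded noise levels, a truncated system of equations, and a stability analysis to remove the truncation. The proof also needs a priori bounds on the random weights, the deterministic equivalent of \cite{wagner}, and a smallest eigenvalue bound from a companion paper.

We propose to compare the two matrices rather than their weights. The estimator is the fixed point of an order-preserving map, so it is enough to evaluate this map at two multiples of the candidate $\hat S_N$. The observations of moderate size then provide a margin in every direction, and the others contribute terms of the right sign. No truncation is needed, and existence follows from the same two inequalities. The random matrix estimate that we need follows from two trace identities and a maximum principle. The only results we quote are textbook facts on Gaussian vectors and nets, stated in the Appendix.

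Several ingredients are known. The monotonicity and scaling properties in Lemma \ref{lem:order} are classical; see \cite{kt,sh}, and \cite{yates} for the vector version used in \cite{cps15,ak}. Scatter equations with matrix-valued data appear in \cite{dps}. Passing from an approximate solution to a nearby exact one is also the plan of \cite{zcs}, carried out there on the weights through a Jacobian estimate. Proposition \ref{prop:quad} combines the leave-one-out method of \cite{sb} with an extremal ratio argument in the spirit of \cite{cps14,cps15}. The net argument in the Appendix is the standard one for rectangular matrices \cite{lprt}.

{\it Notations:} $\|\cdot\|$ is the Euclidean or the spectral norm, and $^*$ is the conjugate transpose. For Hermitian matrices, $X\preceq Y$ (resp.\ $X\prec Y$) means that $Y-X$ is positive semidefinite (resp.\ definite). We set $\varepsilon_n=\sqrt{\log n/n}$.

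\section{Assumptions and Main results}
The observations are
$$
y_i=A_Ns_i+\sqrt{\tau_i}\,w_i\in\mathbb C^N,\qquad i=1,\dots,n,
$$
where $A_N\in\mathbb C^{N\times K}$ is deterministic and $\tau_i\ge0$. We write $c_N=N/n$ and $B_N=A_NA_N^*$.

\begin{assumption}\label{ass:regime}
There are constants $c_-,c_+$ such that $0<c_-<\liminf c_N\le\limsup c_N<c_+<1$.
\end{assumption}

Maronna's estimator $\hat C_N$ is the positive definite solution of
\begin{equation}\label{eq:Z}
Z=F(Z),\qquad F(Z)=\frac1n\sum_{i=1}^n u\Big(\frac1Ny_i^*Z^{-1}y_i\Big)y_iy_i^*.
\end{equation}
The weight function and the data are subject to the following conditions.

\begin{assumption}\label{ass:u}
The function $u:[0,\infty)\to[0,\infty)$ is continuous and non-increasing. The function $\phi(x)=xu(x)$ is continuously differentiable with $\phi'>0$, and its limit at infinity satisfies $1<\phi_\infty<c_+^{-1}$.
\end{assumption}

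\begin{assumption}\label{ass:measure}
Almost surely, the empirical measure $\nu_n$ of $\tau_1,\dots,\tau_n$ converges weakly to a probability measure $\nu$ on $[0,\infty)$ with $\nu(\{0\})<1-\phi_\infty^{-1}$.
\end{assumption}

\begin{assumption}\label{ass:stat}
\begin{enumerate}[i)]
\item Each $s_i$ has law $\mathcal{CN}(0,I_K)$, and each $w_i$ is unitarily invariant with $\|w_i\|^2=N$. These $2n$ vectors are independent of one another and of $(\tau_1,\dots,\tau_n)$.
\item $\limsup\|B_N\|<\infty$ and $\liminf\frac1N\tr B_N>0$.
\end{enumerate}
\end{assumption}

As in \cite{cps15,ak}, we define for large $n$
$$
g(x)=\frac{x}{1-c_N\phi(x)},\qquad v=u\circ g^{-1},\qquad \psi(x)=xv(x).
$$

\begin{theorem}[Uniqueness]\label{th:unique}
Under Assumptions \ref{ass:regime}--\ref{ass:stat}, almost surely for all large $n$, equation \eqref{eq:Z} has exactly one positive definite solution $\hat C_N$. The iteration $Z^{(k+1)}=F(Z^{(k)})$ converges to it from every $Z^{(0)}\succ0$.
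\end{theorem}

\begin{theorem}[Random matrix equivalent]\label{th:main}
Under Assumptions \ref{ass:regime}--\ref{ass:stat}, almost surely for all large $n$, the system
\begin{equation}\label{eq:delta}
\delta_i=\frac1N\tr\,(B_N+\tau_iI_N)\Bigg(\frac1n\sum_{j=1}^n\frac{v(\delta_j)(B_N+\tau_jI_N)}{1+c_N\psi(\delta_j)}\Bigg)^{-1},\qquad i=1,\dots,n,
\end{equation}
has exactly one positive solution. The matrix $\hat S_N=\frac1n\sum_{i=1}^nv(\delta_i)y_iy_i^*$ satisfies
$$
\|\hat C_N-\hat S_N\|\asto0,
$$
and more precisely $\|\hat C_N-\hat S_N\|=O(\varepsilon_n)$ almost surely.
\end{theorem}

\begin{remark}
Apart from the rate, these are Theorems 2.1 and 2.2 of \cite{ak}, under weaker hypotheses. The inverse in \eqref{eq:delta} and the independence of signal and noise are missing from the statements there, but are used in the proofs. Our condition on $\nu(\{0\})$ is equivalent to Assumption A-3-$ii)$ of \cite{ak}. We do not use the normalization $\int t\,\nu(dt)=1$. Nor do we use Assumption A-5 of \cite{ak}, which requires, for all $a>b>0$,
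$$
\limsup_n\nu_n((t,\infty))=o\big(\phi(at)-\phi(bt)\big)\qquad\text{as }t\to\infty.
$$
For $\phi(x)=\phi_\infty(1-e^{-x})$, for example, that assumption excludes every $\nu$ with a polynomial tail.
\end{remark}

\section{Proofs}
From now on we write $c$, $B$, $S$, $I$ for $c_N$, $B_N$, $\hat S_N$, $I_N$, and we set $R_i=B+\tau_iI$.

\subsection{Heuristic Analysis}
This subsection only explains the plan. Put $d_i=g^{-1}(\delta_i)$, so that $S=\frac1n\sum_iu(d_i)y_iy_i^*$. The system \eqref{eq:delta} is designed to make $\frac1Ny_i^*S^{-1}y_i\approx d_i$, and hence $F(S)\approx S$. For $t>1$ we then expect
$$
\frac1tF(tS)\approx\frac1n\sum_{i=1}^n\frac{\phi(d_i/t)}{\phi(d_i)}\,u(d_i)y_iy_i^*.
$$
All the ratios $\phi(d_i/t)/\phi(d_i)$ are below $1$. Those with a moderate $\tau_i$ are below $1$ by a margin of order $t-1$. There are more than $n/\phi_\infty>N$ such indices, so their vectors span $\mathbb C^N$ and the margin is felt in every direction. This should give $F(tS)\preceq tS$, and likewise $F(S/t)\succeq S/t$, for some $t$ close to $1$. As $F$ preserves order, its fixed point must then lie between $S/t$ and $tS$.

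\subsection{Rigorous Proofs}
Choose $\theta$ with $\phi_\infty^{-1}<\theta<\nu((0,\infty))$, and note that $\theta>c_+$. Then choose $0<m<M$ with $\nu((m,M))>\theta$ and $\nu([M,\infty))<1/(2\phi_\infty)$. Let $J=\{i:m\le\tau_i\le M\}$. By the Portmanteau lemma, almost surely for all large $n$,
\begin{equation}\label{eq:tau}
|J|\ge\theta n,\qquad \nu_n((M,\infty))\le\frac1{2\phi_\infty}.
\end{equation}
We work conditionally on $\tau_1,\dots,\tau_n$, of which we assume only \eqref{eq:tau}. The letters $C$ and $\kappa$ denote positive constants that may change at each occurrence. They depend only on $u,c_\pm,\theta,m,M$ and the bounds in Assumption \ref{ass:stat}-$ii)$, and $n$ is large in terms of the same quantities.

We shall prove the conclusions of both theorems, with $\|\hat C_N-S\|\le C\varepsilon_n$, on an event of conditional probability at least $1-Cn^{-2}$. By the Borel--Cantelli lemma, this suffices. (If $\nu$ is random, apply this to each rational triple $\theta,m,M$.)

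\subsubsection{Preliminary Results}\mbox{}

\medskip\noindent{\bf Functions related to $u$.}
Since $\phi$ is strictly increasing, $u$ is positive. Let $L=(1-c_+\phi_\infty)^{-1}$. The function $g$ is continuous and strictly increasing, with $x\le g(x)\le Lx$. Hence it is a bijection of $[0,\infty)$, and
\begin{equation}\label{eq:g}
x/L\le g^{-1}(x)\le x.
\end{equation}
Put $h=v/(1+c\psi)$. For $x=g(d)$, the definitions give
\begin{equation}\label{eq:h}
\frac1{1+c\psi(x)}=1-c\phi(d),\qquad h(x)=u(d)\big(1-c\phi(d)\big),\qquad xh(x)=\phi(d).
\end{equation}
Thus $h$ is positive, continuous and non-increasing, and $xh(x)$ is strictly increasing.

\medskip\noindent{\bf Fixed points.}
The first lemma will serve for both \eqref{eq:Z} and \eqref{eq:delta}.

\begin{lemma}\label{lem:order}
Let $f:[0,\infty)\to(0,\infty)$ be continuous and non-increasing, with $xf(x)$ strictly increasing. Let $P_1,\dots,P_n\succeq0$ have a positive definite sum. For $Z\succ0$, define
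$$
\Phi(Z)=\frac1n\sum_{i=1}^nf\Big(\frac1N\tr P_iZ^{-1}\Big)P_i.
$$
\begin{enumerate}[i)]
\item The map $\Phi$ preserves the order $\preceq$ and has at most one fixed point.
\item Suppose that $0\prec Z_-\preceq Z_+$, $\Phi(Z_-)\succeq Z_-$ and $\Phi(Z_+)\preceq Z_+$. Then $\Phi$ has a fixed point between $Z_-$ and $Z_+$, and the iterates of every $Z\succ0$ converge to it.
\end{enumerate}
\end{lemma}

\begin{proof}
Inversion and $f$ both reverse order, so $\Phi$ preserves it. For $t>1$ we have $f(x/t)<tf(x)$, and therefore
\begin{equation}\label{eq:scale}
\Phi(tZ)\prec t\,\Phi(Z).
\end{equation}
Let $Z,Z'$ be fixed points, and let $t$ be the least number with $Z'\preceq tZ$. If $t>1$, then $Z'=\Phi(Z')\preceq\Phi(tZ)\prec tZ$, which contradicts minimality. So $Z'\preceq Z$, and $Z'=Z$ by symmetry.

In $ii)$, the iterates of $Z_-$ increase and stay below $Z_+$, so they converge to a fixed point $Z_\star$. Any $Z\succ0$ lies between $Z_\star/t$ and $tZ_\star$ for some $t>1$. By \eqref{eq:scale}, the iterates of $Z_\star/t$ increase and those of $tZ_\star$ decrease. Both limits are fixed points, hence equal $Z_\star$, and the iterates of $Z$ lie between the two sequences.
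\end{proof}

\begin{lemma}\label{lem:delta}
The system \eqref{eq:delta} has exactly one positive solution. Set
$$
d_i=g^{-1}(\delta_i),\qquad \Gamma_i=u(d_i)R_i,\qquad e_i=c\psi(\delta_i),\qquad T=\Big(\frac1n\sum_{j=1}^n\frac{\Gamma_j}{1+e_j}\Big)^{-1}.
$$
Then $\|T\|\le C$, and for all $i$ we have $e_i=\frac1n\tr\Gamma_iT$, $\|\Gamma_i\|\le C$ and $d_i\ge\kappa$. For $i\in J$ we also have $d_i\le C$.
\end{lemma}

\begin{proof}
Let $G$ be the map of Lemma \ref{lem:order} for $f=h$ and $P_i=R_i$. The relations $\delta_i=\frac1N\tr R_iZ^{-1}$ and $Z=\frac1n\sum_jh(\delta_j)R_j$ put the positive solutions of \eqref{eq:delta} in bijection with the fixed points of $G$. This proves uniqueness.

Suppose that $G(Z)\preceq Z$, and let $\gamma=\frac1N\tr Z^{-1}$. By \eqref{eq:h}, \eqref{eq:g} and \eqref{eq:tau},
\begin{equation}\label{eq:trace}
1\ge\frac1N\tr G(Z)Z^{-1}=\frac1n\sum_{j=1}^n\phi\circ g^{-1}\Big(\frac1N\tr R_jZ^{-1}\Big)\ge\theta\,\phi(m\gamma/L).
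\end{equation}
Since $1/\theta<\phi_\infty$, this forces $\gamma\le C$. Now $Z_0=\frac{h(0)}n\sum_jR_j$ satisfies $G(Z_0)\preceq Z_0$. Its iterates $Z_k$ therefore decrease and satisfy $\tr Z_k^{-1}\le CN$. Their limit $Z$ is then positive definite, and it is a fixed point. This proves existence. We have $T=Z^{-1}$ and $\frac1n\tr\Gamma_iT=c\,v(\delta_i)\delta_i=e_i$.

It remains to prove the bounds. With $\gamma=\frac1N\tr T\le C$, we have by \eqref{eq:g}
$$
\tau_i\gamma/L\le d_i\le(\|B\|+\tau_i)\gamma.
$$
The right-hand inequality gives $d_i\le C$ on $J$. Hence $h(\delta_i)\ge u(d_i)/L\ge\kappa$ on $J$, and $T^{-1}\succeq\kappa I$. At the fixed point the first inequality in \eqref{eq:trace} is an equality, so by \eqref{eq:tau}
$$
1=\frac1n\sum_{j=1}^n\phi(d_j)\le\phi\big((\|B\|+M)\gamma\big)+\frac12.
$$
Thus $\gamma\ge\kappa$. It follows that $u(d_i)\tau_i\le L\phi(d_i)/\gamma\le C$, and $\|\Gamma_i\|\le u(0)\|B\|+u(d_i)\tau_i\le C$. Finally, $T^{-1}\preceq\frac1n\sum_j\Gamma_j\preceq CI$ gives $Ld_i\ge\delta_i\ge\frac1N\tr BT\ge\kappa$.
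\end{proof}

\medskip\noindent{\bf Quadratic forms.}
The vectors $z_i=\sqrt{u(d_i)}\,y_i$ are independent, their covariances $\Gamma_i$ are bounded, and $S=\frac1n\sum_iz_iz_i^*$. Write $Q=S^{-1}$ and $Q_j=(S-\frac1nz_jz_j^*)^{-1}$. Let $\Omega_n$ be the event that, for all $j$ and all $\Theta\in\{I,\Gamma_1T,\dots,\Gamma_nT\}$,
\begin{gather}
\|S\|\le C,\qquad \frac1n\sum_{i\in J\setminus\{j\}}z_iz_i^*\succeq\kappa I,\label{eq:spec}\\
\Big|\frac1nz_j^*\Theta Q_jz_j-\frac1n\tr\Gamma_j\Theta Q\Big|\le C\varepsilon_n.\label{eq:conc}
\end{gather}
Note that \eqref{eq:spec} guarantees the existence of $Q$ and $Q_j$. Lemma A in the Appendix shows that $\mathbb P(\Omega_n)\ge1-Cn^{-2}$ for suitable constants. The rest of the argument is deterministic.

\begin{proposition}\label{prop:quad}
On $\Omega_n$, the numbers $\hat d_i=\frac1Ny_i^*S^{-1}y_i$ satisfy $\max_i|\hat d_i/d_i-1|\le C\varepsilon_n$.
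\end{proposition}

\begin{proof}
Let $\eta=C\varepsilon_n<1/2$ be the bound in \eqref{eq:conc}, and set
$$
a_j=\frac1nz_j^*Q_jz_j\ge0,\qquad p_{ij}=\frac1{n^2}\tr\Gamma_j\Gamma_iTQ.
$$
The matrices $\Gamma_j,\Gamma_i,T$ are positive semidefinite functions of $B$. They commute, so their product is positive semidefinite and $p_{ij}\ge0$.

From $QS=I$ and the Sherman--Morrison formula $Qz_j=Q_jz_j/(1+a_j)$, we get
$$
e_i=\frac1n\tr\Gamma_iTQS=\frac1n\sum_{j=1}^n\frac{\frac1nz_j^*\Gamma_iTQ_jz_j}{1+a_j}.
$$
From the definition of $T$, we get
$$
\frac1n\tr\Gamma_iQ=\frac1n\tr T^{-1}\Gamma_iTQ=\sum_{j=1}^n\frac{p_{ij}}{1+e_j}.
$$
Apply \eqref{eq:conc} with $\Theta=\Gamma_iT$ in the first identity, and with $\Theta=I$ in the second. For every $i$, this gives
\begin{equation}\label{eq:pair}
\Big|e_i-\sum_{j=1}^n\frac{p_{ij}}{1+a_j}\Big|\le\eta,\qquad
\Big|a_i-\sum_{j=1}^n\frac{p_{ij}}{1+e_j}\Big|\le\eta.
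\end{equation}
Let $\lambda=\max_j\frac{1+a_j}{1+e_j}$, attained at $j=i$. Since $\frac1{1+e_j}\le\frac\lambda{1+a_j}$ and $p_{ij}\ge0$, \eqref{eq:pair} yields $a_i\le\lambda(e_i+\eta)+\eta$. Hence
$$
\lambda-1=a_i-\lambda e_i\le(\lambda+1)\eta,\qquad\text{that is,}\qquad\lambda\le\frac{1+\eta}{1-\eta}\le1+4\eta.
$$
The relations \eqref{eq:pair} are symmetric in $a$ and $e$, so $\max_j\frac{1+e_j}{1+a_j}$ obeys the same bound. Therefore $\big|\frac1{1+a_i}-\frac1{1+e_i}\big|\le4\eta$ for all $i$. By the Sherman--Morrison formula and \eqref{eq:h},
$$
1-\frac1{1+a_i}=\frac1nz_i^*Qz_i=c\phi(d_i)\frac{\hat d_i}{d_i},\qquad 1-\frac1{1+e_i}=c\phi(d_i).
$$
The claim follows, because $c\phi(d_i)\ge\kappa$ by Lemma \ref{lem:delta}.
\end{proof}

\subsubsection{Proof of the Main Theorems}
The assertion on \eqref{eq:delta} is part of Lemma \ref{lem:delta}. For the others we work on $\Omega_n$. By Proposition \ref{prop:quad}, there is $r=1+C\varepsilon_n$ such that $d_i/r\le\hat d_i\le rd_i$ for all $i$.

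Let $1\le t\le2$. For $i\in J$, the interval $[d_i/2,2d_i]$ lies in a fixed compact subset of $(0,\infty)$, on which $\phi'\ge\kappa$. The mean value theorem for $i\in J$, and monotonicity for $i\notin J$, give
$$
\frac{\phi(d_i/t)}{\phi(d_i)}\le1-\kappa(t-1)1_{i\in J},\qquad
\frac{\phi(td_i)}{\phi(d_i)}\ge1+\kappa(t-1)1_{i\in J}.
$$
Since $u$ is non-increasing, $\phi$ is increasing and $r\ge1$, we deduce
\begin{align*}
u(\hat d_i/t)&\le u\Big(\frac{d_i}{rt}\Big)=rt\,u(d_i)\,\frac{\phi(d_i/(rt))}{\phi(d_i)}\le rt\,u(d_i)\big(1-\kappa(t-1)1_{i\in J}\big),\\
u(t\hat d_i)&\ge u(rtd_i)=\frac{u(d_i)}{rt}\,\frac{\phi(rtd_i)}{\phi(d_i)}\ge\frac{u(d_i)}{rt}\big(1+\kappa(t-1)1_{i\in J}\big).
\end{align*}
Multiply by $\frac1ny_iy_i^*$ and sum over $i$. By \eqref{eq:spec}, $\frac1n\sum_{i\in J}z_iz_i^*\succeq\kappa S$. Hence, for a constant $\kappa_0>0$ that does not depend on $t$,
$$
F(tS)\preceq r\big(1-\kappa_0(t-1)\big)\,tS,\qquad
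F(S/t)\succeq\frac{1+\kappa_0(t-1)}r\,\frac St.
$$
Take $t=1+(r-1)/\kappa_0$, which is at most $2$ for large $n$. As $r(2-r)\le1$, we obtain
$$
F(tS)\preceq tS,\qquad F(S/t)\succeq S/t.
$$
Since $S\succ0$, Lemma \ref{lem:order} applies with $f=u$ and $P_i=y_iy_i^*$. It proves Theorem \ref{th:unique} and shows that $S/t\preceq\hat C_N\preceq tS$. Consequently
$$
\|\hat C_N-S\|\le(t-1)\|S\|\le C\varepsilon_n,
$$
which proves Theorem \ref{th:main}.\qed

\appendix
\section*{Appendix: Technical Lemma}
We use three textbook facts, in which the constants are absolute.
\begin{enumerate}
\item[(F1)] An $N\times n$ matrix with independent $\mathcal{CN}(0,1)$ entries and $N\le n$ has norm at most $C\sqrt n$, except with probability $Ce^{-n}$. This is \cite[Theorem 4.4.5]{vershynin}, applied to the real and imaginary parts.
\item[(F2)] If $\zeta\sim\mathcal{CN}(0,I_k)$, $H\in\mathbb C^{k\times k}$ is deterministic with $\|H\|\le1$, and $0\le x\le k$, then
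$$
\mathbb P\big(|\zeta^*H\zeta-\tr H|>x\big)\le4e^{-\kappa x^2/k}.
$$
This is Bernstein's inequality \cite[Section 2.8]{vershynin}, applied after diagonalizing the Hermitian and skew-Hermitian parts of $H$.
\item[(F3)] For $0<\rho\le1$, the unit sphere of $\mathbb C^N$ has a $\rho$-net with at most $(3/\rho)^{2N}$ points \cite[Corollary 4.2.13]{vershynin}.
\end{enumerate}

\begin{lemmaA}
The constants in \eqref{eq:spec} and \eqref{eq:conc} can be chosen so that $\mathbb P(\Omega_n)\ge1-Cn^{-2}$.
\end{lemmaA}

\begin{proof}
Only the law of the $z_i$ matters, so we may take $K=N$ and write
$$
z_i=\alpha_iB^{1/2}s_i+\beta_iw_i,\qquad w_i=\sqrt N\,\tilde w_i/\|\tilde w_i\|,
$$
where the $s_i$ and $\tilde w_i$ are independent with law $\mathcal{CN}(0,I)$, $\alpha_i=\sqrt{u(d_i)}$ and $\beta_i=\sqrt{u(d_i)\tau_i}$. By Lemma \ref{lem:delta}, $\alpha_i,\beta_i\le C$ for all $i$, and $\beta_i\ge\kappa$ for $i\in J$.

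\smallskip
{\it Largest eigenvalue.} By (F2), except with probability $Cn^{-2}$,
\begin{equation}\label{eq:norms}
\max_i\big|\,\|\tilde w_i\|-\sqrt N\,\big|\le C\sqrt{\log n}.\tag{A.1}
\end{equation}
In that case $X=[z_1,\dots,z_n]$ equals $B^{1/2}[s_1,\dots,s_n]D+[\tilde w_1,\dots,\tilde w_n]D'$, with $D,D'$ diagonal and bounded. By (F1), $\|X\|\le C_1\sqrt n$ for a constant $C_1\ge1$, except with probability $Cn^{-2}$. This bounds $\|S\|$.

\smallskip
{\it Smallest eigenvalue.} Fix $j$. Let $X_j$ be the matrix with columns $z_i$, $i\in J\setminus\{j\}$, and let $k$ be their number. Then $k-N\ge(\theta-c_+)n-1\ge\kappa n$.

For a unit vector $\xi$, the variable $w_i^*\xi$ is rotation invariant and $|w_i^*\xi|^2/N$ has law $\mathrm{Beta}(1,N-1)$. Its density on $\mathbb C$ is therefore $\frac{N-1}{\pi N}(1-|x|^2/N)_+^{N-2}\le1$. Adding the independent signal term does not increase the supremum of a density. So the $k$ independent coordinates of $X_j^*\xi$ have densities bounded by $C$. For $0<\rho\le1$, the formula for the volume of a ball in $\mathbb C^k$ and the bound $n^k/k!\le e^n$ give
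$$
\mathbb P\big(\|X_j^*\xi\|\le2\rho\sqrt n\big)\le C^k\frac{(4\pi\rho^2n)^k}{k!}\le C^n\rho^{2k}.
$$
Take a $(\rho/C_1)$-net as in (F3). The probability that this event occurs at some point of the net is at most $C^n\rho^{2(k-N)}$, which is below $e^{-n}$ for a small enough constant $\rho$. If it occurs at no point of the net and $\|X\|\le C_1\sqrt n$, then $\|X_j^*\xi\|\ge\rho\sqrt n$ for every unit vector $\xi$. A union bound over $j$ completes the proof of \eqref{eq:spec}.

\smallskip
{\it Quadratic forms.} Fix $j$ and $\Theta$. By Lemma \ref{lem:delta}, $\|\Theta\|\le C$. Condition on $(z_i)_{i\ne j}$, and suppose that these vectors satisfy the lower bound in \eqref{eq:spec} for this $j$, so that $\|Q_j\|\le C$. The vector $\tilde z_j=\alpha_jB^{1/2}s_j+\beta_j\tilde w_j$ has law $\mathcal{CN}(0,\Gamma_j)$. By (F2), applied to a multiple of $\Gamma_j^{1/2}\Theta Q_j\Gamma_j^{1/2}$,
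$$
|\tilde z_j^*\Theta Q_j\tilde z_j-\tr\Gamma_j\Theta Q_j|\le C\sqrt{n\log n}
$$
except with probability $n^{-4}$. There are at most $n(n+1)$ pairs $(j,\Theta)$. So, except with probability $Cn^{-2}$, this bound holds for all of them, together with \eqref{eq:spec} and \eqref{eq:norms}.

On that event, $\|z_j-\tilde z_j\|\le C\sqrt{\log n}$ and $\|z_j\|\le C\sqrt n$. Replacing $\tilde z_j$ by $z_j$ thus changes the quadratic form by at most $C\sqrt{n\log n}$. The matrix $Q_j-Q$ has rank at most one and bounded norm, so replacing $Q_j$ by $Q$ changes the trace by at most $C$. Dividing by $n$ gives \eqref{eq:conc}.
\end{proof}

\end{document}
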